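\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\des}{\operatorname{Des}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
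\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\Hess}{\mathcal{H}\mathrm{ess}}
\newcommand{\Pet}{\mathfrak{P}}

\begin{document}
\parskip=4pt
\baselineskip=14pt

\title[Short proofs for regular Hessenberg varieties]{Cell closures and singularities of regular Hessenberg varieties: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives short proofs of the main theorems of Insko, Precup, and Woo on regular Hessenberg varieties for the minimal indecomposable Hessenberg space. We show that each Hessenberg--Schubert cell is dense in one fiber of the projection from the Hessenberg variety to a partial flag variety. This identifies its closure with a regular Hessenberg variety for a Levi subgroup and gives all closure relations, without using affine pavings, irreducibility, or a classification of the nonempty cells. We then express the dimension of every tangent space in terms of the centralizer of the regular element. That formula yields the singular Weyl flags, the singular locus of the Peterson variety in every Lie type, and the pattern criterion in type A.
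\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper revisits the work of Insko, Precup, and Woo~\cite{IPW} on the cell closures and singularities of a family of regular Hessenberg varieties. We derive their main theorems from two observations. The first is that a Hessenberg--Schubert cell maps to a single point of the partial flag variety given by its descent set. The second is that the linear relations among the differentials of the defining equations are elements of a centralizer.

Let $G$ be a connected complex reductive group with Borel subgroup $B$, Weyl group $W$, simple roots $\Delta$, and flag variety $\cb=G/B$. Write $\fb\subseteq\fg$ for the Lie algebras of $B\subseteq G$. The \emph{minimal indecomposable Hessenberg space}, and the corresponding Hessenberg variety of $X\in\fg$, are
\[
H_\Delta:=\fb\oplus\bigoplus_{\alpha\in\Delta}\fg_{-\alpha},
\qquad
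\Hess(X):=\{gB\in\cb \mid \Ad(g^{-1})X\in H_\Delta\}.
\]
We always take $X$ to be \emph{regular}, meaning that its centralizer $\fz_\fg(X)$ has dimension equal to the rank of $G$. For $X$ semisimple one obtains the toric variety of the Weyl chambers~\cite{DPS}, and for $X$ nilpotent the Peterson variety $\Pet_\Delta$~\cite{Kostant1996}. By work of Tymoczko~\cite{Tymoczko} and Precup~\cite{Precup2013}, after conjugating $X$ suitably, the Schubert cells $C_w$ cut $\Hess(X)$ into affine spaces. These are the \emph{Hessenberg--Schubert cells}.

The first main theorem of~\cite{IPW} describes their closures. We prove it in Section~\ref{sec.closures} in the following form, where $\des(w)\subseteq\Delta$ is the right descent set of $w$ and $W_{\des(w)}$ is the subgroup it generates.

\begin{THM}[{\cite[Theorem 1]{IPW}}]\label{THM.1}
Let $X\in\fb$ be regular, and let $v,w\in W$ be such that $C_v$ and $C_w$ both meet $\Hess(X)$.
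\begin{enumerate}
\item The closure $\overline{C_w\cap\Hess(X)}$ is isomorphic to a regular Hessenberg variety, for the minimal indecomposable Hessenberg space, of the Levi subgroup with simple roots $\des(w)$.
\item This closure meets $C_v\cap\Hess(X)$ if and only if $v\in wW_{\des(w)}$.
\item It contains $C_v\cap\Hess(X)$ if and only if, in addition, $\des(v)\subseteq\des(w)$.
\end{enumerate}
\end{THM}

In~\cite{IPW} this is proved for certain representatives $X_J\in\fb$ of the regular conjugacy classes. (Some normalization of $X$ is necessary; see Remark~\ref{rem.position}.) That proof classifies the nonempty cells, compares two coset factorizations of $w$, and constructs an inclusion of one cell in another. It concludes by appealing to Precup's theorems on the paving, the dimensions of the cells, and the irreducibility of regular Hessenberg varieties~\cite{Precup2013,Precup2018}. Our proof needs neither those theorems nor the combinatorics. Beyond the basic structure of reductive groups, it uses elementary dimension theory and the fact that a regular nilpotent element lies in only one Borel subalgebra.

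The other main theorems of~\cite{IPW} concern singularities. One of them reduces smoothness at a torus-fixed point $\dot wB$ to the case of a Peterson variety; it is Theorem~\ref{thm.weyl} below. In type A it leads to the following criterion. Here $\mu$ is a composition of $n$, the matrix $X_\mu$ is in Jordan form with blocks of sizes $\mu_1,\mu_2,\dots$ and distinct eigenvalues, and the \emph{$\mu$-blocks} are the successive intervals of $\{1,\dots,n\}$ of these sizes.

\begin{THM}[{\cite[Theorem 2]{IPW}}]\label{THM.2}
A permutation flag $\dot wB\in\Hess(X_\mu)$ is a smooth point if and only if, in the one-line notation of $w$, the elements of each $\mu$-block occupy consecutive positions and form a word avoiding $123$ and $2143$.
\end{THM}

The last theorem gives the whole singular locus of the Peterson variety, whose cells are indexed by the longest elements $y_K$ of the subgroups $W_K$ for $K\subseteq\Delta$. The type A case is due to Insko and Yong~\cite{IY}.

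\begin{THM}[{\cite[Theorem 9.2]{IPW}}]\label{THM.3}
Suppose the root system is irreducible. The singular locus of $\Pet_\Delta$ is the union of the cells $C_{y_K}\cap\Pet_\Delta$ over all $K\subsetneq\Delta$ other than
\begin{itemize}
\item $K=\Delta\setminus\{\alpha_1\}$ and $K=\Delta\setminus\{\alpha_n\}$ in type $\mathrm{A}_n$, and
\item $K=\Delta\setminus\{\alpha_1\}$ in type $\mathrm{B}_n$.
\end{itemize}
Consequently it is a union of Peterson varieties of proper Levi subgroups.
\end{THM}

We deduce all of these statements on singularities from the formula
\begin{equation}\label{eqn.intro}
\dim T_{gB}\Hess(X)=|\Delta|+\dim\bigl(\fz_\fg(X)\cap\Ad(g)[\fu,\fu]\bigr),
\end{equation}
where $\fu=[\fb,\fb]$. It holds at every point, so Theorem~\ref{THM.3} requires no separate passage from a fixed point to its cell. It replaces the patch ideal expansions, the block Jacobian matrices, and the table of pairs of roots in~\cite[\S\S6--9]{IPW}. We also do not need the theorem of Insko and Yong, the dense centralizer orbit of~\cite{Balibanu}, or the reducedness theorem of Abe, Fujita, and Zeng~\cite{AFZ}, all of which are used there.

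Several of our ingredients have precedents. Cell closures were related to Levi subgroups for the Peterson variety in~\cite{IT,Balibanu} and in the semisimple case in~\cite{IP}; see also~\cite{Balibanu2} for the stratification coming from the wonderful compactification. In type A, Abe and Zeng~\cite{AZ} study divisors related to these closures, and Gagnon, Woo, and Zhuang~\cite{GWZ} use invariant subspaces to decompose the analogous subregular varieties. Linearizing the Hessenberg condition goes back to De~Mari, Procesi, and Shayman~\cite{DPS}, and related singularity criteria appear in~\cite{AI,EPS}. We follow~\cite{ADGH,AFZ} in viewing $\Hess(X)$ as a local complete intersection and deducing reducedness from generic reducedness. The regular element of the Levi subalgebra, and the use of highest roots to detect singular points, come from~\cite{IPW}.

Section~\ref{sec.prelim} fixes notation, and Section~\ref{sec.regular} records two lemmas on regular elements. Section~\ref{sec.closures} proves Theorem~\ref{THM.1}. We establish~\eqref{eqn.intro} in Section~\ref{sec.tangent} and apply it to Weyl flags in Section~\ref{sec.weyl}. Sections~\ref{sec.peterson} and~\ref{sec.typeA} prove Theorems~\ref{THM.3} and~\ref{THM.2}, respectively.

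\section{Preliminaries}\label{sec.prelim}

This section collects our notation and the textbook facts that we use.

\subsection{Algebraic groups and Weyl groups}

Fix a maximal torus $T\subseteq B$ with Lie algebra $\ft$, roots $\Phi=\Phi^+\sqcup\Phi^-$, and nonzero root vectors $E_\gamma\in\fg_\gamma$. Simple roots are numbered as in~\cite{Humphreys}, so type $\mathrm{B}_n$ has $n\geq2$ and type $\mathrm{C}_n$ has $n\geq3$. Let $\fu$ and $\fu^-$ be the sums of the positive and of the negative root spaces, and set
\[
\fu':=[\fu,\fu]=\bigoplus_{\gamma\in\Phi^+\setminus\Delta}\fg_\gamma .
\]
For $w\in W$ choose a representative $\dot w\in N_G(T)$, with $\dot e=1$. Put $C_w=B\dot wB/B$ and $\des(w)=\{\alpha\in\Delta\mid w(\alpha)\in\Phi^-\}$. The points $\dot wB$ are the \emph{Weyl flags}.

A subset $I\subseteq\Delta$ gives a parabolic subgroup $P_I\supseteq B$ with Levi subgroup $L_I\supseteq T$ and Lie algebra $\fp_I=\fl_I\oplus\fu_I$. The projection $\pi_I:\fp_I\to\fl_I$ is an $L_I$-equivariant homomorphism of Lie algebras. The group $L_I$ has roots $\Phi_I$, Weyl group $W_I$, Borel subgroup $B_I=B\cap L_I$, and flag variety $\cb_I=L_I/B_I$. The longest element $y_I\in W_I$ is an involution that sends $I$ to $I^-:=-I$ and permutes $\Phi^+\setminus\Phi_I^+$. We write $w_0=y_\Delta$. Applying an element of $W_I$ to a root does not change its coefficients at the simple roots outside $I$.

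By the Bruhat decomposition, $\dot wP_I$ is the only $T$-fixed point of the orbit $B\dot wP_I/P_I$. The complement of the open cell $C_{w_0}$ is a hyperplane section of $\cb$: in the embedding $\cb\subseteq\mathbb{P}(V_\lambda)$ given by a regular dominant weight $\lambda$, it is the zero set of the lowest weight coordinate. We also need the following (see~\cite[\S3.2]{CG}).

\begin{fact}\label{fact.borel}
A regular nilpotent element of a complex reductive Lie algebra lies in exactly one Borel subalgebra.
\end{fact}

\subsection{Hessenberg varieties}

The map $g\mapsto\Ad(g^{-1})X+H_\Delta$ defines a section of the vector bundle $G\times_B(\fg/H_\Delta)$, which has rank $\dim\cb-|\Delta|$. Let $\cz(X)$ be its zero scheme. Then $\Hess(X)$ is $\cz(X)$ with the reduced structure. We apply to it the following consequence of Krull's theorem and the unmixedness theorem~\cite[Chapters 10 and 18]{Eisenbud}.

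\begin{fact}\label{fact.zero}
Every irreducible component of the zero scheme of a section of a rank $c$ vector bundle on a smooth variety has codimension at most $c$. If all components have codimension $c$ and the scheme is smooth on a dense open subset, then it is reduced.
\end{fact}

The minimal indecomposable Hessenberg space of $\fl_I$ is $H_I:=H_\Delta\cap\fl_I$. For $X'\in\fl_I$ we write $\Hess_I(X')\subseteq\cb_I$ for the corresponding Hessenberg variety.

\section{Regular elements}\label{sec.regular}

We work with the following class of elements, which is convenient for induction.

\begin{definition}
A regular element $X\in\fg$ is \emph{adapted} if $X=S+N$ with $S\in\ft$, $N\in\fu$, and $[S,N]=0$.
\end{definition}

Every regular $X\in\fb$ is $B$-conjugate to an adapted element, since its semisimple part is $B$-conjugate into $\ft$. For $b\in B$ we have $\Hess(\Ad(b)X)=b\,\Hess(X)$ and $bC_w=C_w$. It therefore suffices to prove Theorem~\ref{THM.1} for adapted $X$.

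The representatives used in~\cite{IPW} are the adapted elements
\[
X_J=S_J+N_J,\qquad N_J=\sum_{\alpha\in J}E_\alpha,
\]
where $J\subseteq\Delta$ and $S_J\in\ft$ has centralizer $\fl_J$. The Peterson variety of $L_J$ is $\Pet_J:=\Hess_J(N_J)$.

\begin{lemma}\label{lemma.fixed}
If $X$ is adapted and $X\in\Ad(g)\fp_I$, then $gP_I\in G/P_I$ is fixed by $T$.
\end{lemma}

\begin{proof}
Choose a Borel subalgebra $\fb_1$ with $X\in\fb_1\subseteq\Ad(g)\fp_I$. It contains the Jordan components $S$ and $N$ of $X$. Let $\fm=\fz_\fg(S)$. Since $S$ lies in a Cartan subalgebra of each of $\fb$ and $\fb_1$, both $\fb\cap\fm$ and $\fb_1\cap\fm$ are Borel subalgebras of $\fm$. Both contain $N$, which is regular in $\fm$ because $\fz_\fm(N)=\fz_\fg(X)$. They coincide by Fact~\ref{fact.borel}. Hence $\ft\subseteq\fb_1\subseteq\Ad(g)\fp_I$, so $T\subseteq gP_Ig^{-1}$.
\end{proof}

\begin{lemma}\label{lemma.regular}
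Let $Y$ be a regular element of $\fg$.
\begin{enumerate}
\item If $Y\in\fp_I$, then $\pi_I(Y)$ is regular in $\fl_I$.
\item If $Y\in\fb$, then $\fz_\fg(Y)\subseteq\fb$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel of $\ad Y$ on $\fp_I$ has dimension at most $\dim\ft$, so $[Y,\fp_I]$ has codimension at most $\dim\ft$ in $\fp_I$. Its image $[\pi_I(Y),\fl_I]$ then has codimension at most $\dim\ft$ in $\fl_I$, which means that $\pi_I(Y)$ is regular.

(2) The kernel of $\ad Y:\fb\to\fu$ has dimension at least $\dim\ft=\dim\fz_\fg(Y)$.
\end{proof}

\section{Hessenberg--Schubert varieties in $\Hess(X)$}\label{sec.closures}

In this section we prove Theorem~\ref{THM.1}. Fix an adapted element $X=S+N$, and call $w\in W$ \emph{admissible} if $C_w\cap\Hess(X)\neq\emptyset$. We first show that each cell lies in a single fiber of a projection $\cb\to G/P_I$.

\begin{lemma}\label{lemma.cell}
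Let $w$ be admissible and $I=\des(w)$. Then
\[
C_w\cap\Hess(X)\subseteq\dot wP_I/B
\qquad\text{and}\qquad
X\in\Ad(\dot w)\fp_I .
\]
\end{lemma}

\begin{proof}
Let $gB\in\Hess(X)$ with $g\in B\dot w$. Since $X\in\fb$,
\[
\Ad(g^{-1})X\in H_\Delta\cap\Ad(\dot w^{-1})\fb\subseteq\fp_I .
\]
Indeed, the negative roots occurring in this intersection are the $-\alpha$ with $\alpha\in\Delta$ and $w(-\alpha)\in\Phi^+$, that is, with $\alpha\in I$. By Lemma~\ref{lemma.fixed}, $gP_I$ is a $T$-fixed point of $B\dot wP_I/P_I$. Thus $gP_I=\dot wP_I$, and both claims follow.
\end{proof}

Next we identify the part of $\Hess(X)$ in such a fiber.

\begin{lemma}\label{lemma.fiber}
Suppose $I\subseteq\des(w)$ and $X\in\Ad(\dot w)\fp_I$, and put $\tau=wy_I$. Then $X':=\pi_I(\Ad(\dot\tau^{-1})X)$ is an adapted element of $\fl_I$, and $zB_I\mapsto\dot\tau zB$ defines an isomorphism
\[
\Hess_I(X')\xrightarrow{\ \sim\ }\Hess(X)\cap\dot wP_I/B .
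\]
For $x\in W_I$, the points in the Schubert cell of $\cb_I$ indexed by $x$ go into $C_{\tau x}$. In particular, the points going into $C_w$ are those in the open cell of $\cb_I$.
\end{lemma}

\begin{proof}
The map $zB_I\mapsto\dot\tau zB$ is an isomorphism from $\cb_I$ onto $\dot\tau P_I/B=\dot wP_I/B$. Let $Y=\Ad(\dot\tau^{-1})X\in\fp_I$. As $H_\Delta\cap\fp_I=\pi_I^{-1}(H_I)$, for $z\in L_I$ we have
\[
\Ad(z^{-1})Y\in H_\Delta\iff\Ad(z^{-1})X'\in H_I .
\]
This gives the isomorphism. Since $I\subseteq\des(w)$, we have $\tau(\Phi_I^+)=w(\Phi_I^-)\subseteq\Phi^+$. Hence $\dot\tau B_I\dot\tau^{-1}\subseteq B$, which gives the claims about cells. The same inclusion of roots shows that $\pi_I(\Ad(\dot\tau^{-1})N)\in\fu\cap\fl_I$. This element commutes with $\Ad(\dot\tau^{-1})S\in\ft$, and their sum $X'$ is regular by Lemma~\ref{lemma.regular}(1). So $X'$ is adapted.
\end{proof}

The two lemmas also supply the density statement that we need.

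\begin{prop}\label{prop.dense}
The variety $\Hess(X)$ is nonempty of pure dimension $|\Delta|$, and $C_{w_0}\cap\Hess(X)$ is dense in it.
\end{prop}

\begin{proof}
The variety contains $\dot eB$. We induct on $|\Delta|$, the case $\Delta=\emptyset$ being trivial. If $w\neq w_0$ is admissible, then $I=\des(w)$ is a proper subset of $\Delta$. Lemmas~\ref{lemma.cell} and~\ref{lemma.fiber} embed $C_w\cap\Hess(X)$ in $\Hess_I(X')$, which has dimension $|I|$ by induction. Therefore
\[
\dim\bigl(\Hess(X)\setminus C_{w_0}\bigr)\leq|\Delta|-1 .
\]
Let $Z$ be an irreducible component of $\Hess(X)$. By Fact~\ref{fact.zero}, $\dim Z\geq|\Delta|$, so $Z$ meets the open set $C_{w_0}$. Since $Z\setminus C_{w_0}$ is a hyperplane section of the projective variety $Z$, we also get $\dim Z-1\leq|\Delta|-1$.
\end{proof}

\begin{theorem}\label{thm.closure}
Let $w$ be admissible and $I=\des(w)$. With $X'$ as in Lemma~\ref{lemma.fiber},
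\[
\overline{C_w\cap\Hess(X)}=\Hess(X)\cap\dot wP_I/B\simeq\Hess_I(X').
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma.cell}, the cell lies in the closed set $\Hess(X)\cap\dot wP_I/B$. Lemma~\ref{lemma.fiber} identifies this set with $\Hess_I(X')$, and identifies the cell with the part of $\Hess_I(X')$ in the open Schubert cell. That part is dense by Proposition~\ref{prop.dense}.
\end{proof}

The closure relations come from intersecting two fibers.

\begin{corollary}\label{cor.relations}
Let $v$ and $w$ be admissible. The set $C_v\cap\overline{C_w\cap\Hess(X)}$ is nonempty if and only if $v\in wW_{\des(w)}$. In that case it has dimension $|\des(v)\cap\des(w)|$, and it equals $C_v\cap\Hess(X)$ if and only if $\des(v)\subseteq\des(w)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm.closure} and Lemma~\ref{lemma.fiber}, the closure meets only Schubert cells indexed by $wW_{\des(w)}$. Suppose $v$ lies in this coset, and put $I=\des(v)\cap\des(w)$. Then
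\[
\dot vP_{\des(v)}\cap\dot wP_{\des(w)}=\dot v\bigl(P_{\des(v)}\cap P_{\des(w)}\bigr)=\dot vP_I .
\]
Lemma~\ref{lemma.cell}, applied to both $v$ and $w$, gives $X\in\Ad(\dot v)\fp_I$. With Theorem~\ref{thm.closure} it also gives
\[
C_v\cap\overline{C_w\cap\Hess(X)}=C_v\cap\Hess(X)\cap\dot vP_I/B .
\]
By Lemma~\ref{lemma.fiber} for the pair $(v,I)$ and Proposition~\ref{prop.dense}, the right side is nonempty of dimension $|I|$. If $I=\des(v)$, it is all of $C_v\cap\Hess(X)$ by Lemma~\ref{lemma.cell}. Otherwise its dimension is less than $|\des(v)|=\dim(C_v\cap\Hess(X))$.
\end{proof}

Theorem~\ref{thm.closure} and Corollary~\ref{cor.relations} complete the proof of Theorem~\ref{THM.1}. We record the well-known nilpotent case for later use.

\begin{corollary}\label{cor.petcells}
The Schubert cells meeting $\Pet_\Delta$ are the $C_{y_K}$ with $K\subseteq\Delta$, and $\overline{C_{y_K}\cap\Pet_\Delta}\simeq\Pet_K$.
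\end{corollary}

\begin{proof}
Let $w$ be admissible for $N_\Delta$ and let $K=\des(w)$. By Lemma~\ref{lemma.cell}, the $T$-stable algebra $\Ad(\dot w)\fp_K$ contains $N_\Delta$. It therefore contains every simple root space, and hence $\fb$. This forces $w\in W_K$, so $w=y_K$. Conversely, $y_K(\Delta)\subseteq K^-\cup\Phi^+$ shows that $\dot y_KB\in\Pet_\Delta$. For $w=y_K$ we have $\tau=e$ and $X'=N_K$ in Theorem~\ref{thm.closure}.
\end{proof}

\begin{example}[Type $\mathrm{A}_3$]
Let $X=X_{(2,2)}\in\mathfrak{gl}_4(\C)$ and $w=3421$, so $\des(w)=\{\alpha_2,\alpha_3\}$. Theorem~\ref{thm.closure} says that the closure of $C_w\cap\Hess(X)$ consists of the flags $V_\bullet\in\Hess(X)$ whose first subspace is the eigenline $\langle e_3\rangle$. This is the Hessenberg variety of the operator induced by $X$ on $\C^4/\langle e_3\rangle$, which has Jordan blocks of sizes $2$ and $1$.
\end{example}

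\begin{remark}\label{rem.position}
The hypothesis $X\in\fb$ in Theorem~\ref{THM.1} can always be arranged by conjugation, but it cannot be omitted. For generic $X\in\mathfrak{gl}_3(\C)$ and $w=231$, the closure of $C_w\cap\Hess(X)$ is the curve of flags $V_1\subset V_1+XV_1$ with $V_1\subset\langle e_1,e_2\rangle$. It meets $C_{132}$ at $V_1=\langle e_1\rangle$, although $wW_{\des(w)}=\{231,213\}$.
\end{remark}

\section{Tangent spaces of $\Hess(X)$}\label{sec.tangent}

We now turn to singularities. For $gB\in\Hess(X)$ define
\[
\fk(X,g):=\fz_\fg(X)\cap\Ad(g)\fu' .
\]

\begin{prop}\label{prop.tangent}
If $X$ is regular and $gB\in\Hess(X)$, then
\[
\dim T_{gB}\Hess(X)=|\Delta|+\dim\fk(X,g).
\]
In particular, $gB$ is a smooth point if and only if $\fk(X,g)=0$.
\end{prop}

\begin{proof}
After conjugating, we may assume that $X$ is adapted. We first prove the formula for the scheme $\cz(X)$. Let $Y=\Ad(g^{-1})X\in H_\Delta$. In the chart $A\mapsto g\exp(A)B$, with $A\in\fu^-$, this scheme is cut out by $\Ad(\exp(-A))Y\equiv0$ modulo $H_\Delta$. Its tangent space at $gB$ is thus the kernel of
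\[
\fu^-\longrightarrow\fg/H_\Delta,\qquad A\longmapsto[Y,A]+H_\Delta .
\]
Since $[Y,\fb]\subseteq H_\Delta$, the cokernel of this map is $\fg/([Y,\fg]+H_\Delta)$. A nondegenerate invariant symmetric form on $\fg$ identifies the dual of the cokernel with
\[
[Y,\fg]^\perp\cap H_\Delta^\perp=\fz_\fg(Y)\cap\fu'=\Ad(g^{-1})\,\fk(X,g).
\]
As $\dim\fu^--\dim\fg/H_\Delta=|\Delta|$, the kernel has dimension $|\Delta|+\dim\fk(X,g)$.

It remains to see that $\cz(X)$ is reduced. If $g=b\dot w_0$ with $b\in B$, then Lemma~\ref{lemma.regular}(2) gives $\fk(X,g)\subseteq\fb\cap\Ad(b)\fu^-=0$. So by Proposition~\ref{prop.dense}, $\cz(X)$ has pure dimension $|\Delta|$ and is smooth on a dense open subset. It is reduced by Fact~\ref{fact.zero}.
\end{proof}

\begin{example}[Type A]
The centralizer of a regular matrix $X$ is $\C[X]$. Thus a flag $V_\bullet\in\Hess(X)$ is singular exactly when some nonzero matrix in $\C[X]$ maps $V_i$ into $V_{i-2}$ for all $i\geq2$.
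\end{example}

\section{Singular Weyl flags in $\Hess(X_J)$}\label{sec.weyl}

This section proves~\cite[Theorem 7.1]{IPW}. Fix $J\subseteq\Delta$. Each $w\in W$ factors uniquely as $w=yv$ with $y\in W_J$ and $v^{-1}(\Phi_J^+)\subseteq\Phi^+$. Following~\cite{IPW}, set $\Delta(v):=v(\Delta)\cap\Phi_J^+$. A nonsimple root of $\Phi_J^+$ is a sum of two roots of $\Phi_J^+$, so its image under $v^{-1}$ is not simple. Hence $\Delta(v)\subseteq J$.

\begin{theorem}\label{thm.weyl}
Suppose $\dot wB\in\Hess(X_J)$, and write $w=yv$ as above. Then $y=y_K$ for some $K\subseteq\Delta(v)$. The point $\dot wB$ is smooth in $\Hess(X_J)$ if and only if $\Delta(v)=J$ and $\dot y_KB_J$ is smooth in $\Pet_J$.
\end{theorem}

\begin{proof}
The hypothesis says that $w^{-1}(J)\subseteq\Phi^+\cup\Delta^-$. Since $v(\Phi^+)\cap\Phi_J=\Phi_J^+$, this is the same as $y^{-1}(J)\subseteq\Phi_J^+\cup\Delta(v)^-$. Therefore $\dot yB_J\in\Pet_J$, and $y=y_K$ for some $K\subseteq J$ by Corollary~\ref{cor.petcells}. From $y^{-1}(K)=K^-$ we get $K\subseteq\Delta(v)$.

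We have $\fz_\fg(X_J)=\fz_{\fl_J}(N_J)$ and $v(\Phi^+\setminus\Delta)\cap\Phi_J=\Phi_J^+\setminus\Delta(v)$, so
\[
\fk(X_J,\dot w)=\fz_{\fl_J}(N_J)\cap\bigoplus_{\gamma\in\Phi_J^+\setminus\Delta(v)}\fg_{y(\gamma)} .
\]
If $\Delta(v)=J$, the right side is the space $\fk(N_J,\dot y)$ for the group $L_J$. In this case the claim follows from Proposition~\ref{prop.tangent}, applied to $G$ and to $L_J$.

Otherwise choose $\alpha\in J\setminus\Delta(v)$, and let $\eta$ be the highest root of the irreducible component of $\Phi_J$ containing $\alpha$. Then $[N_J,E_\eta]=0$. Since $\alpha\notin K$, the root $y^{-1}(\eta)$ has the same positive coefficient at $\alpha$ as $\eta$ does, so it lies in $\Phi_J^+\setminus\Delta(v)$. Thus $E_\eta\in\fk(X_J,\dot w)$, and $\dot wB$ is singular.
\end{proof}

\section{The singular locus of $\Pet_\Delta$}\label{sec.peterson}

Throughout this section $\Phi$ is irreducible with highest root $\theta$, and $N=N_\Delta$. We first give a criterion that is uniform across Lie types, and then read Theorem~\ref{THM.3} off the Dynkin diagram. Recall that the height of a root is the sum of its coefficients in the basis $\Delta$.

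\begin{prop}\label{prop.peterson}
Let $K\subsetneq\Delta$. A point of $C_{y_K}\cap\Pet_\Delta$ is smooth in $\Pet_\Delta$ if and only if
\begin{enumerate}
\item $\Delta\setminus K$ consists of one root $\beta$, whose coefficient in $\theta$ is $1$, and
\item the roots in $\Phi^+\setminus\Phi_K^+$ have distinct heights.
\end{enumerate}
\end{prop}

\begin{proof}
Put $y=y_K$, and write the point as $gB$ with $g=b\dot y$ and $b\in B$. Let $M$ be the kernel of $\ad N$ on $\fu_K$; it contains $\fg_\theta$. The positive roots that $y$ keeps positive are those of $\fu_K$, and $g\in P_K$ normalizes $\fu_K$. Hence
\[
V:=\fb\cap\Ad(g)\fu'=\Ad(g)(\fu'\cap\fu_K)\subseteq\fu_K .
\]
By Lemma~\ref{lemma.regular}(2), $\fk(N,g)=M\cap V$. The line $\fg_\theta$ is $B$-stable, so $\Ad(g^{-1})\fg_\theta=\fg_{y(\theta)}\subseteq\fu_K$. Therefore $\fg_\theta\subseteq V$ if and only if $y(\theta)$ is not simple.

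The roots $y(\theta)$ and $\theta$ have the same coefficients at $\Delta\setminus K$, and these are all positive. If (1) fails, then $y(\theta)$ is not simple. So $\fg_\theta\subseteq M\cap V$, and the point is singular by Proposition~\ref{prop.tangent}.

Now assume (1). Then $\theta-y(\beta)$ is a nonnegative combination of $K$. Applying $y$ shows that $y(\theta)-\beta$ is a nonpositive combination of $K$. As $y(\theta)$ is a positive root, $y(\theta)=\beta$. Thus $V$ is a hyperplane of $\fu_K$ that does not contain $\fg_\theta$, and
\[
\dim\fk(N,g)=\dim M-1 .
\]

It remains to show that $M=\fg_\theta$ if and only if (2) holds. Grade $\fu_K$ by height, so that $\ad N$ has degree one and the top piece is $\fg_\theta$. If $M=\fg_\theta$, then every other piece injects into the next. All pieces then have dimension at most one, which is (2). Conversely, under (2) the graded subspace $M$ is spanned by root vectors. A root vector commuting with $N$ commutes with each $E_\alpha$ for $\alpha\in\Delta$, since these brackets have distinct weights. It therefore lies in $\fg_\theta$.
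\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM.3}]
The cells are listed in Corollary~\ref{cor.petcells}, and we saw in the proof of Proposition~\ref{prop.tangent} that all points of the open cell are smooth. We must find the roots $\beta$ satisfying the conditions of Proposition~\ref{prop.peterson}.

The vertices of any connected subdiagram of the Dynkin diagram sum to a root. By (2), there is at most one connected subdiagram of each size containing $\beta$. So the diagram is a path, possibly with a multiple edge, and $\beta$ is an endpoint. By (1) and the list of highest roots~\cite[\S12, Table 2]{Humphreys}, the candidates are $\alpha_1$ and $\alpha_n$ in type $\mathrm{A}_n$, $\alpha_1$ in type $\mathrm{B}_n$, and $\alpha_n$ in type $\mathrm{C}_n$.

In type $\mathrm{C}_n$ the roots $\alpha_{n-2}+\alpha_{n-1}+\alpha_n$ and $2\alpha_{n-1}+\alpha_n$ violate (2). In type $\mathrm{A}_n$ the positive roots involving $\alpha_1$ are $\alpha_1+\dots+\alpha_i$ for $1\leq i\leq n$, so (2) holds; the case of $\alpha_n$ is symmetric. In type $\mathrm{B}_n$ the positive roots involving $\alpha_1$ are these same sums together with
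\[
\alpha_1+\dots+\alpha_{i-1}+2(\alpha_i+\dots+\alpha_n),\qquad 2\leq i\leq n .
\]
Their heights are $1,\dots,2n-1$, each occurring once, so (2) holds again.

Finally, the singular locus is closed, so it is the union of the closures of its cells. By Corollary~\ref{cor.petcells} these are Peterson varieties $\Pet_K$ with $K\subsetneq\Delta$.
\end{proof}

\section{Type A applications}\label{sec.typeA}

We finish by translating the last two sections into one-line notation. Let $G=GL_n(\C)$. Then $X_\mu=X_J$, where $J$ consists of the $\alpha_i$ for which $i$ and $i+1$ lie in the same $\mu$-block.

\begin{proof}[Proof of Theorem~\ref{THM.2}]
Write $w=y_Kv$ as in Theorem~\ref{thm.weyl}. The elements of each $\mu$-block appear in increasing order in $v$. They fill the same set of positions in $w$, where they spell the restriction of $y_K$ to that block.

The condition $\Delta(v)=J$ says that $v^{-1}(i+1)=v^{-1}(i)+1$ whenever $\alpha_i\in J$. It therefore holds exactly when each block occupies consecutive positions in $w$.

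The variety $\Pet_J$ is the product of the Peterson varieties of the blocks. By Theorem~\ref{THM.3}, $\dot y_KB_J$ is smooth exactly when, among the simple roots of each block, $K$ omits none, only the first, or only the last. On a block, $y_K$ is a concatenation of decreasing runs, with the entries of each run smaller than those of the next, and with breaks at the omitted simple roots. Such a word avoids $123$ exactly when it has at most two runs. A word with one run avoids $2143$, and a word with two runs does so exactly when one of them has length one. These are the same three possibilities, so Theorem~\ref{thm.weyl} completes the proof.
\end{proof}

\end{document}
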